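# Formation of Four-wing Chaos and the Limits of Its Localization in Phase Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-wing attractor is usually pictured as a bounded object held in place by energy-like surfaces. We test this picture rigorously for the four-wing system
$$\dot x=ax+cyz,\qquad \dot y=bx+dy-xz,\qquad \dot z=ez+fxy,$$
in an explicit parameter region that contains the standard values. Our tool is a corrected ratio of Nambu functions, which controls all motions of large amplitude. For every sufficiently small $b\neq0$ we construct, without computation, a chaotic set that uses all four wings. Every neighbourhood of this set contains orbits that escape to infinity. For every $b$, the escaping orbits form a nonempty set of zero volume, all other orbits keep returning to a fixed bounded set, and a connected trapping region can accommodate at most two wing centres or holes. Finally, when $a+d<0$, confinement of the non-escaping orbits holds and fails infinitely often as $b\to0$. Hence no finite set of polynomial inequalities in the parameters characterizes it.

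## I. Introduction

The phase portrait of a chaotic flow suggests two things: that trajectories visit the wings in an irregular order, and that they stay in a finite region. A computed trajectory proves neither. In particular, it cannot exclude rare excursions to very large distances.

Liu and Chen [1] found that an apparent four-scroll attractor of a quadratic flow with diagonal linear part was really a pair of two-scroll attractors. Wang *et al.* [2] obtained four-wing portraits from a system with one more linear term, $bx$. Jia, Chen and Ye [3] reported a computer-assisted horseshoe on two symbols in a four-wing flow. Recent analytical work on a related model treats local bifurcations [4]. We know of no analytical proof that the system of [2] has chaotic motion among its four wings.

Localization is usually studied with quadratic surfaces. Doering and Gibbon [5] did this for the Lorenz attractor, and general criteria for trapping ellipsoids are given in [6]. Nambu mechanics [7] supplies natural surfaces for the purpose [8]. Patra and Ganguli [9] applied it to the system of [2]. They identified the four lobes with the intersection of two Nambu surfaces, and proposed the localization conditions $ce/(fa)\ge0$, $e\ge2d$, $fd>0$. These conditions make certain constrained critical points real, which does not by itself confine trajectories. The second one also fails at the standard values $d=-0.4$, $e=-1$.

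Here we answer the two questions of [9] by proof.

- *How does four-wing chaos form?* It arises from a cycle through the origin and infinity. For all small $b\ne0$ there is symbolic dynamics on the four wings with entropy at least $\ln3$ (Theorem 1).
- *In what sense is the motion localized?* There is no bounded absorbing set, but almost every orbit returns forever to one bounded set (Theorem 2). No trapping region has the four-wing shape (Theorem 3). Eventual confinement of the non-escaping orbits switches on and off infinitely often as $b$ varies (Theorem 4).

Theorems 2 and 3 hold at the exact parameters of [2, 9]. Theorems 1 and 4 hold at the same values of $a,c,d,e,f$ for sufficiently small $|b|$. We do not show that $b=-0.01$ is small enough.

Several ideas are borrowed. Averaging over the Euler top is classical [10]. Excursions to infinity as a source of bursts appear in [11], and horseshoes generated by spirals go back to Shilnikov [12]. We also use Ważewski's exit argument, the path-stretching method of Papini and Zanolin [13], and a Poincaré–Hopf count of the kind found in [14].

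Section II recalls the Nambu formalism and section III describes the system. Section IV treats the non-dissipative part, the Nambu surfaces, the formation of chaos and localization, in that order. Section V concludes. The estimates are derived in the appendices.

## II. Nambu mechanics

A dissipative Nambu flow in three dimensions has the form
$$\vec v=\vec v_{ND}+\vec v_D=\nabla H_1\times\nabla H_2+\nabla D. \tag{2.1}$$
The first term conserves every function $F(H_1,H_2)$, so $\dot F=\nabla F\cdot\nabla D$. For a chaotic flow this expression usually changes sign.

At large amplitude, however, the non-dissipative motion is fast. An oscillating part of $\dot F$ of the form $\vec v_{ND}\cdot\nabla\Psi$ can be removed by replacing $F$ with $F-\Psi$, at the cost of a lower-order error. We shall find such a correction in closed form. It remains valid at the separatrix, where the period of the fast motion diverges.

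## III. The four-wing system

We consider
$$\dot x=ax+cyz,\qquad \dot y=bx+dy-xz,\qquad \dot z=ez+fxy, \tag{3.1}$$
and assume throughout that
$$a>0,\quad c>0,\quad d<0,\quad f<0,\quad e\le 2d-a. \tag{3.2}$$
The standard values $(a,b,c,d,e,f)=(0.2,-0.01,1,-0.4,-1,-1)$ satisfy (3.2).

Take $\sqrt{-f}\,x$, $\sqrt{-cf}\,y$, $\sqrt c\,z$ as new variables, rename $b\sqrt c$ as $b$, and put $\delta=-d$, $\varepsilon=-e$. The system becomes
$$\dot x=ax+yz,\qquad \dot y=bx-\delta y-xz,\qquad \dot z=-\varepsilon z-xy, \tag{3.3}$$
with $\varepsilon\ge a+2\delta$. It has the following properties.

(a) *Dissipativity.* The divergence $a-\delta-\varepsilon$ is negative. The quadratic terms conserve $2x^2+y^2+z^2$, so the flow $\varphi_t$ exists for all real $t$.

(b) *Equilibrium points.* The origin $O$ has eigenvalues $a,-\delta,-\varepsilon$, and its stable manifold contains the $y$-axis. Its unstable branches $W^u_\pm$ leave along $\pm(a+\delta,b,0)$. The other equilibria satisfy
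$$y^2=a\varepsilon,\qquad z=-xy/\varepsilon,\qquad x(b-z)=\delta y.$$
There is exactly one, $E_{\sigma\tau}$, for each pair of signs $\sigma=\operatorname{sgn}x$, $\tau=\operatorname{sgn}y$. These are the four wing centres. The Jacobian determinant is $a\delta\varepsilon>0$ at $O$ and $-2a(x^2+\delta\varepsilon)<0$ at each wing centre.

(c) *Symmetry.* The flow commutes with $(x,y,z)\mapsto(-x,-y,z)$.

We fix $a,\delta,\varepsilon$ and an arbitrary bound $B>0$ for $|b|$. The letters $C$ and $k$ denote positive constants that depend only on these four numbers and may change from line to line.

## IV. Analysis of the four-wing system through its Nambu functions

### A. The non-dissipative part

Following [9], take $\vec v_{ND}=(yz,\,bx-xz,\,-xy)$ with the doublet
$$H_1=\tfrac12(x^2+z^2),\qquad H_2=\tfrac12(z^2-y^2)-bz.$$
We use the notation
$$x+iz=r\,\mathrm e^{i\theta},\qquad Q=y^2-(z-b)^2,\qquad R=\sqrt{x^2+y^2}. \tag{4.1}$$
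Then $r^2=2H_1$, $Q=-2H_2-b^2$ and $R^2=2(H_1-H_2)-2bz$.

A large cylinder $r=\text{const}$ meets the two planes $Q=0$ in four arcs, which join two saddles of $\vec v_{ND}$. One arc leaves the saddle with $\sigma x>0$ into the half-space $\tau y>0$ and passes through the octant of $E_{\sigma\tau}$. We call it the *wing* $(\sigma,\tau)$.

### B. Nambu surfaces and their correction

Along the full flow,
$$\dot Q=-2\delta Q+2(\varepsilon-\delta)(z-b)^2+2\varepsilon b(z-b).$$
Completing the square and integrating gives, for $t\ge0$,
$$Q(t)+qb^2\ge\big(Q(0)+qb^2\big)\mathrm e^{-2\delta t},\qquad q=\frac{\varepsilon^2}{4\delta(\varepsilon-\delta)}\ge1. \tag{4.2}$$
The surface $Q=-qb^2$ is one of the critical surfaces found in [9]. By (4.2), every orbit enters the region
$$\Omega=\{Q>-qb^2-1\}$$
and remains there. In $\Omega$ we have $|z|\le|y|+C$.

This region is unbounded. We say that an orbit *escapes* if $|x|\to\infty$ and $(y,z)\to(0,b)$ as $t\to\infty$. To find such orbits, put
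$$p=y-z+b,\qquad s=y+z-b,\qquad \mu=\tfrac12(\varepsilon+\delta),\qquad \nu=\tfrac12(\varepsilon-\delta).$$
Then $Q=ps$ and
$$\dot p=(x-\mu)p+\nu s+\varepsilon b,\qquad \dot s=-(x+\mu)s+\nu p-\varepsilon b. \tag{4.3}$$

**Lemma 1** (Appendix A). *For each $P>0$ there is $X_P$ with the following property. If $X\ge X_P$, the points of the plane $x=X$ whose forward orbits always satisfy $|p|,|s|\le P$ form a Lipschitz graph $p=g(s)$, $|s|\le P$. All these orbits escape.*

For the other large motions we use the correction announced in section II. Put $\kappa=a+\delta$ and $\lambda=3\kappa/4$. For $y\ne0$ and $r>0$, define
$$\Phi=\ln\frac{R^2}{r^2}-\Psi,\qquad
\Psi=\frac{2\kappa\,xyz}{r^2R^2}-\frac{2bz}{R^2}+\lambda\operatorname{sgn}(y)\frac{xz(x^2-z^2)}{r^2R^3}. \tag{4.4}$$
In Appendix B we prove that
$$|\Psi|\le C\,\frac{|y|+|z|}{R^2},\qquad
\dot\Phi\ge\lambda\frac{|y|\,r^2}{R^3}-C\,\frac{|y|+|z|}{R^2}. \tag{4.5}$$
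Thus large orbits turn towards the $y$-axis, along which they are damped.

Set $\rho=a/2$.

**Lemma 2** (Appendix C). *There is $R_0>\rho$ such that, on any time interval during which an orbit lies in $\Omega\cap\{|y|\ge\rho,\ R\ge R_0\}$,*
$$R(t')\le C R(t)\,\mathrm e^{-\delta(t'-t)/2}\qquad(t\le t'). \tag{4.6}$$

### C. Effect of dissipation and formation of four-wing chaos

#### 1. Large excursions

Let $D_\tau(h)$ be the disc $\{y=\tau\rho,\ r\le h\}$. Fix $h_*>0$ with $h_*(h_*+2B)<\min(1,\delta\rho)$. Then the flow crosses $D_\pm(h_*)$ transversally, with $|y|$ decreasing, and the solid cylinder between these discs lies in $\Omega$.

**Lemma 3** (Appendix C). *There are constants $\rho_1>\rho$, $X_0>\max(\rho_1,R_0,h_*)$ and $N>0$ such that every orbit starting in*
$$S=\Omega\cap\{|y|\le\rho,\ |x|\ge X_0\}$$
*does one of two things.*

- *Direct escape: $|y|<\rho_1$ for all $t\ge0$, and the orbit escapes.*
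- *Excursion: $|y|$ first reaches $\rho_1$ at an ejection time $t_1$, with $y=\tau\rho_1$. After that, $\tau y>\rho$ until a time $t_2$ at which the orbit crosses the interior of $D_\tau(h_*)$.*

*Before ejection, $|z|<|x|$ and*
$$\tfrac12a|x|\le\frac{d|x|}{dt}\le\tfrac32a|x|. \tag{4.7}$$
*The amplitude $A=\max_{[0,t_2]}R$ and the rotation $\Theta=\theta(t_2)-\theta(0)$ of an excursion satisfy*
$$|x(t_1)|\le A\le C|x(t_1)|,\qquad kA\le|\Theta|\le CA,\qquad r(t_2)\ge A^{-N}. \tag{4.8}$$
*Moreover, $r(t_2)\to0$ uniformly as $A\to\infty$.*

A continuous family of excursions with $A\to\infty$ therefore returns as a spiral around the $y$-axis. Since this axis leads to the origin, we next follow orbits past $O$.

#### 2. Passage near the origin

Write $\beta=\operatorname{sgn}b$.

**Lemma 4** (Appendix D). *There is $h_0\in(0,h_*/2)$ such that the following statements hold for small $|b|$.*

(i) *An orbit starting in $Z=\{|y|\le\rho,\ r\le h_0\}$ either stays in $Z$ and tends to $O$, or enters a cone $\sigma x>|z|$. In the second case it stays in that cone, keeps $|y|<\rho$ and obeys (4.7) until it reaches $S$.*

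(ii) *Let $L$ be large, $|b|\le\exp(-L^3)$ and $L^{-5N}\le h\le h_0$. The orbit of $(\sigma h,\tau\rho,0)$ is ejected with $y=\tau\rho_1$, and its amplitude is less than $L$.*

(iii) *For $b\ne0$, the branch $W^u_\sigma$ is ejected with $y=\sigma\beta\rho_1$. Its amplitude $A_u(b)$ satisfies*
$$k\ln(1/|b|)\le A_u(b)\le C\ln(1/|b|).$$

A point of $Z$ has *type* $0$ in the first case of (i), and *side* $\sigma$ in the second. A point of side $\sigma$ has type $(\sigma,\infty)$ if it goes on to escape directly. It has type $(\sigma,\tau)$ if it is ejected with $y=\tau\rho_1$.

In the last case the orbit makes a *loop*. It runs out along the $x$-axis, leaves by the wing $(\sigma,\tau)$, and spirals around the $y$-axis back to a point $\Pi(\zeta)\in D_\tau(h_*)$, where $\zeta$ is the initial point. The angle $\theta$ changes by less than $\pi$ before the orbit reaches $S$, so (4.8) also holds for whole loops. Between its ends a loop does not meet $D_\pm(h_*)$. On the discs, $\Pi$ is therefore a first-return map and is injective.

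Three properties hold jointly in the initial point and $b$.

**(P1)** The sets of side $\sigma$ and of type $(\sigma,\tau)$ are open. On the latter, $\Pi$, $A$, $\Theta$ and the return time are continuous. Indeed, the cones are open, an ejected orbit goes on to exceed $|y|=\rho_1$ without changing the sign of $y$ (Appendix C), and the final crossing is transversal.

**(P2)** If points that make loops converge to a point of type $(\sigma,\infty)$, then $A\to\infty$. This follows from continuous dependence on finite time intervals.

**(P3)** If points of side $\sigma$ converge to a point of type $0$, their orbits pass ever closer to the hyperbolic saddle $O$ and then follow $W^u_\sigma$. For $b\neq0$ they eventually have type $(\sigma,\sigma\beta)$, and $A\to A_u(b)$. For $b=0$ the branches $W^u_\pm$ are the halves of the $x$-axis, so $A\to\infty$ for those that make loops.

Properties (P1) and (P2) apply equally to excursions starting in $S$.

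#### 3. Symbolic dynamics on the four wings

For $b\ne0$, call a two-sided sequence of wings $(\sigma_j,\tau_j)$ *admissible* if, for every $j$,
$$\tau_{j}=\tau_{j-1}\quad\text{or}\quad\tau_{j}=\sigma_{j}\beta. \tag{4.9}$$
Each wing has three admissible successors, and every wing can be reached from every other. The shift on admissible sequences has entropy $\ln 3$.

**Theorem 1.** *Assume (3.2).*

(i) *For every sufficiently small $b\ne0$ there is a compact invariant set $\Lambda$, made of loops, whose return map is semiconjugate to the shift on all admissible sequences. The return map has entropy at least $\ln3$, and every periodic admissible sequence is realized by a periodic orbit.*

(ii) *Every admissible sequence is realized by a point of $\Lambda$ that is a limit of escaping points. Hence $\Lambda$ has no bounded forward-invariant neighbourhood.*

(iii) *For $b=0$, every sequence with constant $\tau_j$ is realized by loops with amplitudes in $[L,L^2]$, for every large $L$. Periodic sequences are realized by periodic orbits. In particular, no bounded set contains all periodic orbits.*

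*Proof.* If $b\ne0$, define $L$ by $|b|=\exp(-L^3)$. Lemma 4(iii) gives $L^2<A_u(b)<L^4$ for small $|b|$. If $b=0$, take any large $L$ and allow only transitions that preserve $\tau$.

Consider the half-annuli
$$\mathcal A_\tau=\{y=\tau\rho,\ z\ge0,\ L^{-5N}\le r\le h_0\}.$$
A path *crosses* $\mathcal A_\tau$ if it lies in $\mathcal A_\tau$ and joins its two edges in $z=0$.

Suppose that $(\sigma,\tau)$ may follow a wing with second sign $\tau'$. Let $K(\tau';\sigma,\tau)$ consist of the points $\zeta\in\mathcal A_{\tau'}$ of type $(\sigma,\tau)$ for which $\Pi(\zeta)\in\mathcal A_\tau$ and
$$A\in[L,L^2]\ \text{ if }\tau=\tau',\qquad A\in[L^4,L^5]\ \text{ if }\tau=-\tau'. \tag{4.10}$$
These sets are disjoint. They are compact, because (P2) and (P3) exclude limit points of type $(\sigma,\infty)$ or $0$, and (P1) applies to all other limit points.

*Step 1: every path crossing $\mathcal A_{\tau'}$ has a subpath in $K(\tau';\sigma,\tau)$ whose image crosses $\mathcal A_\tau$.*

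Parametrize the path by $u\in[0,1]$, starting on the edge $\sigma x>0$. By Lemma 4(ii), it starts with type $(\sigma,\tau')$ and $A<L$. It ends with side $-\sigma$. Let $u_*$ be the first parameter not of side $\sigma$. By openness it has type $0$.

Suppose $\tau=\tau'$. Let $u_1\le u_*$ be the first parameter not of type $(\sigma,\tau')$. Its type is $0$ or $(\sigma,\infty)$. As $u\uparrow u_1$, the amplitude tends to $A_u(b)>L^2$ or to infinity.

Suppose $\tau=-\tau'=\sigma\beta$. Just before $u_*$, the type is $(\sigma,\tau)$ and $A<L^4$. Decrease $u$ until this type first fails. The initial point has type $(\sigma,\tau')$, so this happens, and by openness it happens at a point of type $(\sigma,\infty)$. The amplitude tends to infinity there. This case also shows that, for $b\neq0$, every crossing path contains an escaping point.

In either case there is a subpath of type $(\sigma,\tau)$ on which $A$ stays in its interval (4.10) and runs from one end to the other. By Lemma 3, the image satisfies $L^{-5N}\le r\le h_0$. The rotation $\Theta$ changes by at least $kL^2-CL>4\pi$, while the initial angle stays in $[0,\pi]$. The angle of the image therefore changes by more than $3\pi$, so part of the image crosses $\mathcal A_\tau$.

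*Step 2: itineraries.*

Iterating Step 1 realizes every finite admissible word, and compactness then realizes every two-sided sequence. Let $\Lambda$ be the union of the orbits all of whose returns lie in the sets $K$. It is compact, since the return time is continuous on these sets. The coding is continuous, since they are disjoint and compact. This gives the semiconjugacy and the entropy bound.

For periodic orbits we use the following theorem [13]. *Let $\mathcal A$ be a planar topological rectangle with two opposite sides marked, let $K\subset\mathcal A$ be compact, and let $\psi:K\to\mathcal A$ be continuous. If every path in $\mathcal A$ joining the marked sides has a subpath in $K$ whose image also joins them, then $\psi$ has a fixed point in $K$.* For a word of period $n$, apply this to $\Pi^n$ on the compact set of points that follow the word once. This proves (i) and (iii).

*Step 3: escaping points.*

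Let $b\ne0$ and fix an admissible sequence. By Step 1 there is an orbit that follows the symbols with $|j|\le n$ through the sets $K$ and then lands on an escaping point. Take its return with index $0$, and pass to a convergent subsequence as $n\to\infty$. The limit lies in $\Lambda$ and has the prescribed itinerary. This proves (ii). ∎

The restriction to constant $\tau_j$ at $b=0$ is unavoidable, in agreement with [1]. By (4.2), an orbit bounded in both time directions then satisfies $|y|\ge|z|$, so it can meet $y=0$ only on the invariant $x$-axis. Theorem 1 shows that an arbitrarily small $b$ removes this obstruction.

### D. Localization of the motion

#### 1. Return to a bounded region

**Theorem 2.** *Assume (3.2), with $b$ arbitrary. The escaping points form a nonempty set of Lebesgue measure zero. Every other orbit visits the bounded set*
$$\mathcal B=\Omega\cap\{R\le2X_0\}$$
*at arbitrarily large times.*

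*Proof.* Lemma 1 provides escaping points. Up to symmetry, every escaping orbit eventually stays in the box $\{x\ge X_P,\ |p|,|s|\le P\}$ with $P=1$. The points that stay in this box form a closed set whose sections $x=\text{const}$ are graphs. That set has measure zero, and so does the union of its preimages under $\varphi_1,\varphi_2,\dots$.

Suppose a non-escaping orbit eventually stays in $\Omega\setminus\mathcal B$. By Lemma 2 it cannot keep $|y|\ge\rho$ forever, so it enters $S$. By Lemma 3 it then reaches $D_\pm(h_*)\subset\mathcal B$, a contradiction. ∎

Thus there is no bounded absorbing set. Lemma 1 does not use any assumption on $d$ or $e$. For $a,c>0$ and $f<0$, escaping orbits therefore exist under the conditions of [9] as well.

#### 2. Shape of trapping regions

A *trapping region* is a compact three-dimensional region with smooth boundary on which the vector field points strictly inward.

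**Theorem 3.** *Assume (3.2), with $b$ arbitrary. Let $M$ be a connected trapping region that contains $n$ wing centres and has first Betti number (number of holes) $g$. Then $n+g=2$ if $O\in M$, and $n+g=1$ otherwise.*

*Proof.* The complement of $M$ has no bounded component, because the flux out of such a component would be positive while the divergence is negative. By Alexander duality, $\chi(M)=1-g$.

The field $-\vec v$ points outward on $\partial M$. By section III(b), its index is $+1$ at each wing centre and $-1$ at $O$. The Poincaré–Hopf theorem gives $1-g=n-1$ if $O\in M$, and $1-g=n$ otherwise. ∎

A region that either contains each wing centre or surrounds it with an independent hole has $n+g\ge4$. It cannot be a trapping region. In particular, no ellipsoid enclosing the four wing centres is one.

#### 3. Dependence on the parameters

In view of Theorem 2, the most that can be asked is the following. We call the system *localized* if some bounded set eventually contains every non-escaping orbit. Almost every orbit then obeys a common ultimate bound.

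**Theorem 4.** *Assume (3.2) and $a+d<0$, and vary only $b$. On each side of $b=0$, and arbitrarily close to it, there are*

(i) *open intervals of $b$ on which the system is localized;*

(ii) *values of $b$ at which some orbit is unbounded but does not escape, so that the system is not localized.*

*Consequently, localization cannot be characterized by finitely many polynomial equations and inequalities in the parameters.*

*Proof. Step 1: two special kinds of parameter.*

Let $\zeta_b\in D_\beta(h_0)$ be the end of the first loop of $W^u_+$. It depends continuously on small $b\neq0$. By (4.8) and Lemma 4(iii), its polar angle is unbounded as $b\to0$. Its radius is at least $L^{-5N}$, where $|b|=\exp(-L^3)$.

We can therefore choose arbitrarily small $b'$ and $b''$, both of sign $\beta$, at which $\zeta_b$ lies on $z=0$ with $x<0$ and $x>0$ respectively. By Lemma 4(ii), the types are $(-,\beta)$ and $(+,\beta)$.

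Move from $b'$ to $b''$, and let $b_*$ be the first value at which the side is not $-$. Then $\zeta_{b_*}$ has type $0$. Just before $b_*$ the type is $(-,-\beta)$, by (P3). By openness and connectedness, some $b_\infty$ between $b'$ and $b_*$ gives type $(-,\infty)$.

By symmetry, both branches $W^u_\pm$ are homoclinic at $b_*$, and both escape at $b_\infty$.

*Step 2: localization near $b_*$.*

Since $a<\delta$, the union of $O$ and the two homoclinic orbits is asymptotically stable. We recall the standard argument (see [15]). An orbit entering a small box around $O$ at distance $\eta$ from the local stable manifold leaves at distance at most $C\eta^\alpha$ from the unstable manifold, where $1<\alpha<\delta/a$. The passage along either homoclinic orbit is Lipschitz. For small $\eta$, the next entry is therefore at distance at most $\eta/2$.

Hence $O$ has a compact neighbourhood $U$ with $\varphi_T(U)\subset\operatorname{int}U$ for some $T>0$. This inclusion persists for $b$ near $b_*$. For such $b$, the set $U'=\bigcup_{t\ge0}\varphi_t(U)$ is bounded. The $y$-axis flows into $O$, so by Lemma 3 there is $A_1>2X_0$ such that every excursion of amplitude at least $A_1$ eventually enters $U'$.

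Take a non-escaping orbit. By Theorem 2 we may start it in $\mathcal B$. Suppose it later reaches $R>CA_1$, where $C\ge1$ is the constant in (4.6). Consider the last time, up to that moment, at which $|y|\le\rho$ or $R\le2X_0$. Lemma 2 gives $R>A_1$ at that time, so the orbit is then in $S$. It makes an excursion of amplitude at least $A_1$ and ends in $U'$.

Every non-escaping orbit thus eventually stays in the bounded set $U'\cup(\Omega\cap\{R\le CA_1\})$. This proves (i).

*Step 3: failure of localization at $b_\infty$.*

Call a continuous curve $\gamma:[0,1)\to D_\tau(h_0)$ a *spiral* if $r>0$ along it, while $r\to0$ and $|\theta|\to\infty$ as $u\to1$. By Lemma 3 and (P2), a curve of excursion points in $S$ that tends to a directly escaping point returns as a spiral, once an initial piece is discarded. Such curves exist by Lemma 1.

We claim that, for any spiral and any large $X$, there is an interval $[u_0,u_1)$ with $u_1<1$ whose orbits reach $|x|=X$ and then return as a new spiral.

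A spiral meets both cones $\pm x>|z|$ infinitely often. So it contains three distinct points of type $0$, each immediately preceded by an interval of side $+$. Choose these three intervals so short that their images are disjoint and, by (P3), their orbits follow $W^u_+$ up to the plane $x=-X$. They arrive in $S$, near the point $w$ at which $W^u_+$ crosses that plane. For large $X$, the point $w$ escapes directly.

The map to this plane is $\Pi$ followed by the flow from a neighbourhood of $\zeta_{b_\infty}$ in the disc. Both maps are injective. Also $\zeta_{b_\infty}$ is not the return of any point of the discs, because its backward orbit misses them. We obtain three disjoint connected sets that accumulate at $w$ and do not contain it.

By Lemma 1 and symmetry, the directly escaping points in this plane lie on one arc. An arc cannot contain three such sets, since it approaches $w$ from at most two sides. One of our intervals therefore contains a parameter $u_0$ whose orbit makes an excursion from the plane. Extend it to a maximal interval $[u_0,u_1)$ of such parameters within the chosen interval. As $u\uparrow u_1$, the points in the plane tend to a directly escaping point, possibly $w$. They return as a spiral, which proves the claim.

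Apply the claim repeatedly, with $X\to\infty$. Each parameter interval contains the closure of the next, so they have a common point. Its orbit is unbounded and returns to the discs infinitely often. This proves (ii).

Finally, the set of $b$ for which the system is localized has infinitely many components. A semialgebraic subset of the line has only finitely many. ∎

## V. Conclusion

The corrected ratio (4.4) determines the large-amplitude motion of the four-wing system throughout the region (3.2). An orbit far out along the $x$-axis either escapes, or leaves by one of four wings and spirals back towards the origin. For small $b\neq0$ this cycle produces chaos on all four wings. The same cycle places escaping orbits arbitrarily close to the chaotic set.

At the standard parameters, almost every orbit returns forever to a fixed bounded set. There is, however, no bounded absorbing set and no trapping region of four-wing shape. When only $b$ is varied, confinement of the non-escaping orbits is gained and lost infinitely often, so no algebraic condition on the parameters can be both necessary and sufficient for it.

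We have not decided whether the system is localized at $b=-0.01$ itself, nor identified $\Lambda$ with the set seen in simulations. Both questions need quantitative control of orbits of moderate size.

## Appendix A: Derivation of the escaping orbits

We prove Lemma 1. In the box $x\ge X_P$, $|p|,|s|\le P$, the product $yz$ is bounded. For large $X_P$ we therefore have $\dot x\ge ax/2$. By (4.3), the flow points strictly inward on $|s|=P$ and strictly outward on $|p|=P$.

On a segment with $x$ and $s$ fixed, the points that exit through $p=P$ and through $p=-P$ form disjoint, nonempty, relatively open sets. Some point of the segment therefore never exits.

With $x$ as the independent variable,
$$\frac{dp}{dx}=\frac pa+F_1,\qquad\frac{ds}{dx}=-\frac sa+F_2, \tag{A1}$$
where $F_1,F_2$ and their derivatives in $p,s$ are $O(1/x)$ in the box. For two solutions put $\Delta=(p_1-p_2)^2-(s_1-s_2)^2$. For large $X_P$,
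$$\frac{d\Delta}{dx}\ge\frac{(p_1-p_2)^2+(s_1-s_2)^2}{a}\ge\frac\Delta a.$$
If both solutions stay in the box, $\Delta$ is bounded and so cannot be positive. This gives the Lipschitz graph. Finally, bounded solutions of (A1) satisfy $p,s\to0$, because $F_1,F_2\to0$. ∎

## Appendix B: Derivation of the inequality (4.5)

Write the time derivative as $\mathcal N+\mathcal L$, where
$$\mathcal N=yz\,\partial_x-xz\,\partial_y-xy\,\partial_z,\qquad
\mathcal L=ax\,\partial_x+(bx-\delta y)\,\partial_y-\varepsilon z\,\partial_z.$$
Then $\mathcal Nr=\mathcal NR=0$, and direct expansion gives
$$2z^2R^2-y^2r^2=\mathcal N(xyz)+3x^2z^2,\qquad
\mathcal N\big(xz(x^2-z^2)\big)=y\,(8x^2z^2-r^4). \tag{B1}$$

The condition $\varepsilon\ge a+2\delta$ says that $a+\varepsilon\ge2\kappa$. Hence
$$\begin{aligned}
\frac d{dt}\ln\frac{R^2}{r^2}
&=2(a+\varepsilon)\frac{z^2}{r^2}-2\kappa\frac{y^2}{R^2}+\frac{2bxy}{R^2}\\
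&\ge\mathcal N\!\left(\frac{2\kappa xyz}{r^2R^2}-\frac{2bz}{R^2}\right)+\frac{6\kappa x^2z^2}{r^2R^2}.
\end{aligned}$$
Subtract $\dot\Psi$, and use the second identity in (B1) together with $8\lambda=6\kappa$. This gives
$$\dot\Phi\ge\lambda\frac{|y|r^2}{R^3}+\frac{6\kappa x^2z^2}{r^2R^2}\left(1-\frac{|y|}R\right)-\mathcal L\Psi. \tag{B2}$$
The middle term is nonnegative.

The function $\Psi$ is a linear combination of
$$\frac{xyz}{r^2R^2},\qquad\frac z{R^2},\qquad\frac{x^3z}{r^2R^3},\qquad\frac{xz^3}{r^2R^3}.$$
Each has modulus at most $(|y|+|z|)/R^2$. Since $\mathcal Lr/r$ and $\mathcal LR/R$ are bounded, $\mathcal L$ multiplies each by a bounded factor, apart from one extra term $bx^2z/(r^2R^2)$. That term has modulus at most $B|z|/R^2$. Thus $|\Psi|+|\mathcal L\Psi|\le C(|y|+|z|)/R^2$, and (4.5) follows. ∎

## Appendix C: Derivation of the excursion estimates

**Proof of Lemma 2.** The claim is clear on the invariant $y$-axis, so let $r>0$. Put $m=r^2/R^2$ and $v=|y|/R$. In $\Omega\cap\{|y|\ge\rho\}$ we have $|z|\le C|y|$. Therefore
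$$|m-1|\le Cv^2,\qquad|\Phi+\ln m|\le \frac{Cv}R,\qquad\dot\Phi\ge v\left(\lambda m-\frac CR\right). \tag{C1}$$
From $R\dot R=ax^2-\delta y^2+bxy$ we also get
$$|\dot R|\le CR,\qquad \dot R/R\le-\delta+\kappa m+B\sqrt m. \tag{C2}$$

Choose $m_0\in(0,\tfrac12]$ with $\kappa m_0+B\sqrt{m_0}\le\delta/2$. Put $\Phi_0=1-\ln m_0$ and $m_1=m_0\mathrm e^{-2}$. Take $R_0$ so large that $C/R_0\le\min(1,\lambda m_1/2)$ in (C1), and so that
$$|\Phi|\le C/R^2<\Phi_0\quad\text{when }|y|=\rho,\ R\ge R_0. \tag{C3}$$

Where $\Phi\le\Phi_0$ we have $m\ge m_1$, so
$$\dot\Phi\ge kv>0. \tag{C4}$$
There (C1) also gives $|\Phi|\le Cv^2$, because $1/R\le v/\rho$. Thus $\Phi\ge-C$ and $\dot\Phi\ge k|\Phi|^{1/2}$. The function $|\Phi|^{-1/2}$ is integrable on $[-C,\Phi_0]$, so the stage $\Phi<\Phi_0$ lasts at most a fixed time $T_0$. By (C4), it cannot recur.

Where $\Phi\ge\Phi_0$ we have $m\le m_0$. There $v^2\ge1-m\ge\frac12$ and $\dot R\le-\delta R/2$. Together with (C2), this proves (4.6). ∎

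**Proof of Lemma 3.** For any fixed $\rho_1$, the variables $z,p,s$ are bounded in $\Omega\cap\{|y|\le\rho_1\}$. For large $X_0$ this gives $|z|<|x|$ and (4.7) before ejection. If ejection never occurs, Lemma 1 with a suitable $P$ shows that the orbit escapes.

Otherwise let $t_0<t_1$ be the last time before ejection at which $|y|=\rho$. Let $I$ be the maximal interval starting at $t_0$ on which $|y|\ge\rho$ and $R\ge R_0$.

*No early return.* Suppose $|y(t')|=\rho$ for some $t'>t_1$ in $I$. By (C3) and (C4), $\Phi<\Phi_0$ throughout $[t_0,t']$. Hence $t'-t_0\le T_0$, and $R$ is comparable to $R(t_0)$ on this interval. Since $|\dot y|\le CR|y|$, inequality (C4) gives $\dot\Phi\ge k|\dot y|/R^2$. Integrating and using (C3), we find $\rho_1-\rho\le C$, where $C$ is independent of $\rho_1$ and $X_0$. We fix $\rho_1$ large enough to contradict this.

It follows from Lemma 2 that $I$ ends at a time $t_3$ with $R(t_3)=R_0$. Put $X=|x(t_1)|$, so that $X\le R(t_1)\le2X$. For large $X_0$, (4.6) and (C2) give $R\le CX$ on $[t_1,t_3]$ and
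$$k\ln X\le t_3-t_1\le C\ln X,\qquad\int_{t_1}^{t_3}R\,dt\le CX,\qquad\int_{t_1}^{t_3}\frac{dt}R\le C. \tag{C5}$$

*Approach to the $y$-axis.* By (C1) and (C5),
$$\Phi(t_3)\ge\Phi(t)+\lambda\int_t^{t_3}mv\,dt'-C\qquad(t_1\le t\le t_3).$$
Suppose $\Phi(t_3)\le M$. Then $\Phi\le M+C$ on $[t_1,t_3]$, so $m\ge k\mathrm e^{-M}$ there. Taking $t=t_1+T_0$ gives
$$M\ge k\mathrm e^{-M}(k\ln X-T_0)-C.$$
This bounds $X$ in terms of $M$. Hence $m(t_3)\to0$ uniformly as $X\to\infty$, and the point at time $t_3$ tends to $(0,\tau R_0,0)$.

By continuous dependence, the orbit then follows the $y$-axis and crosses $y=\tau\rho$ after a bounded further time, with $r(t_2)\to0$. In particular $X\le A\le CX$. Since $\dot r\ge-\varepsilon r$ and $t_2-t_1\le C\ln X$, we also have $r(t_2)\ge A^{-N}$ for some $N$.

*Rotation.* The angle satisfies
$$\dot\theta=-y-(a+\varepsilon)\frac{xz}{r^2}.$$
It changes by less than $\pi/2$ before $t_1$, and $y$ has constant sign on $[t_1,t_2]$. Therefore
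$$|\Theta|=\int_{t_1}^{t_2}|y|\,dt+O(\ln X).$$
The integral is at most $CX$ by (C5). On $[t_1+T_0,\,t_1+T_0+1]$ we have $|y|\ge R/\sqrt2\ge kX$. For large $X_0$ this gives the lower bound for $|\Theta|$. It also shows that $|y|$ exceeds $\rho_1$, as used in (P1). ∎

## Appendix D: Derivation of the passage near the origin

**Proof of Lemma 4(i).** While $|y|\le\rho=a/2$,
$$\frac d{dt}(x^2-z^2)=2ax^2+2\varepsilon z^2+4xyz\ge ar^2.$$
The cones $\pm x>|z|$ are therefore preserved, and (4.7) holds in them. Outside the cones, $\dot r\le-\frac12(\varepsilon-a)r$. By the choice of $h_*$, we have $|y|<\rho$ at positive times as long as $r\le h_*$.

An orbit that never enters a cone thus stays in $Z$ and tends to $O$. Otherwise it enters one at a time $t_c$, with $|x|\le h_0$, and keeps $|y|<\rho$ at least until $|x|=h_*/2$.

Put $\xi=\sqrt{y^2+z^2}$. Then $\dot\xi\le(|x|-\delta)\xi+|b||x|$. By (4.7), $\int_{t_c}^t|x|\,dt'\le2|x(t)|/a$. Hence
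$$\xi(t)\le\mathrm e^{2|x|/a}\left(\xi(t_c)\,\mathrm e^{-\delta(t-t_c)}+\frac{2|b||x|}a\right). \tag{D1}$$
When $|x|\ge h_*/2$, we have $t-t_c\ge\frac2{3a}\ln\frac{h_*}{2h_0}$. For small $h_0$ and $|b|$, it follows that $\xi<\rho$ throughout $h_*/2\le|x|\le X_0$. The orbit therefore reaches $S$.

**Proof of Lemma 4(ii).** By symmetry take $\sigma=+$. Let $t_*$ be the first time at which $|y|=\rho_1$ or $x=\sqrt L$. The orbit starts in the cone, so (4.7) gives $t_*\le C\ln L$.

By (4.2), on $[0,t_*]$,
$$ps=Q\ge\rho^2\mathrm e^{-2\delta t}-qb^2\ge L^{-C}.$$
Thus $p$, $s$ and $y$ keep the sign $\tau$. Both $|p|$ and $|s|$ are bounded before ejection, so $|p|\ge L^{-C}\ge\varepsilon|b|$. Equation (4.3) now gives
$$\frac{d|p|}{dt}\ge(x-\mu-1)|p|.$$
If $x(t_*)=\sqrt L$, then $\int_0^{t_*}x\,dt\ge k\sqrt L$ by (4.7). This would give $|p(t_*)|\ge L^{-C}\exp(k\sqrt L)$, which is impossible for large $L$. So ejection occurs first, with $y=\tau\rho_1$, and $A\le C\sqrt L<L$.

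**Proof of Lemma 4(iii).** By symmetry consider $W^u_+$. It starts in $Z$ and in the cone $x>|z|$. The variables $\tilde p=y-z$ and $\tilde s=y+z$ satisfy
$$\dot{\tilde p}=(x-\mu)\tilde p+\nu\tilde s+bx,\qquad\dot{\tilde s}=-(x+\mu)\tilde s+\nu\tilde p+bx.$$
Near $O$ both have the sign $\beta$, by section III(b). They keep this sign while $x>0$, because $\nu>0$. So does $y$.

For $x\ge2\mu$,
$$\frac d{dt}\big(|\tilde p|+|b|\big)\ge\frac x2\big(|\tilde p|+|b|\big).$$
With (4.7) this gives $|\tilde p|+|b|\ge|b|\exp\big((x-2\mu)/(3a)\big)$. The left side is bounded before ejection. Hence ejection occurs, with $y=\beta\rho_1$, at some $x=X\le C\ln(1/|b|)$.

Finally, (D1) remains valid up to ejection. Letting $t_c\to-\infty$ gives $\rho_1\le(2|b|X/a)\,\mathrm e^{2X/a}$, so $X\ge k\ln(1/|b|)$. The bounds on $A_u(b)$ follow from (4.8). ∎

## References

[1] W. Liu and G. Chen, *Can a three-dimensional smooth autonomous quadratic chaotic system generate a single four-scroll attractor?*, Int. J. Bifurcation Chaos **14**, 1395 (2004).

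[2] Z. Wang, Y. Sun, B. J. van Wyk, G. Qi and M. A. van Wyk, *A 3-D four-wing attractor and its analysis*, Braz. J. Phys. **39**, 547 (2009).

[3] H.-Y. Jia, Z.-Q. Chen and F. Ye, *Topological horseshoe analysis for a three-dimensional four-wing autonomous chaotic system*, Acta Phys. Sin. **60**, 010203 (2011).

[4] V. Gusson and C. Pessoa, *Cyclicity of centers on center manifolds in a 3D chaotic system with a four-wing attractor*, arXiv:2605.08929.

[5] C. R. Doering and J. D. Gibbon, Dyn. Stab. Syst. **10**, 255 (1995).

[6] M. Schlegel and B. R. Noack, J. Fluid Mech. **765**, 325 (2015); D. Bhattacharjee, S.-C. Liao, P. J. Seiler and M. S. Hemati, *Trapping regions for quadratic systems with generalized lossless nonlinearities*, arXiv:2604.17027.

[7] Y. Nambu, Phys. Rev. D **7**, 2405 (1973).

[8] P. Névir and R. Blender, Beitr. Phys. Atmos. **67**, 133 (1994); M. Axenides and E. Floratos, JHEP **04** (2010) 036; Z. Roupas, J. Phys. A **45**, 195101 (2012).

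[9] T. Patra and B. Ganguli, *Formation and localization of four-wing attractor in phase space*, arXiv:2507.07577.

[10] F. L. Chernousko, L. D. Akulenko and D. D. Leshchenko, *Evolution of Motions of a Rigid Body About its Center of Mass* (Springer, 2017).

[11] A. C. Newell, D. A. Rand and D. Russell, Physica D **33**, 281 (1988); J. Moehlis and E. Knobloch, Physica D **135**, 263 (2000).

[12] L. P. Shilnikov, Sov. Math. Dokl. **6**, 163 (1965).

[13] D. Papini and F. Zanolin, Fixed Point Theory Appl. **2004**, 113; see also M. Pireddu, arXiv:0910.3832, Sec. 1.1.

[14] A. Fel'shtyn, arXiv:chao-dyn/9603017, Sec. 6.4.3; T. D. Tsankov and R. Gilmore, Phys. Rev. Lett. **91**, 134104 (2003).

[15] A. J. Homburg and B. Sandstede, *Homoclinic and heteroclinic bifurcations in vector fields*, in *Handbook of Dynamical Systems*, Vol. 3 (Elsevier, 2010).
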